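\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ct}{\mathsf c}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{One-Row Positivity of Jack and Macdonald Littlewood--Richardson Coefficients by Row and Column Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Littlewood--Richardson coefficients of Jack and Macdonald polynomials, weighted by the Plancherel or the principal specialization, form a signed measure of total mass one on Young diagrams. A conjecture going back to Stanley predicts that this is a probability measure. We prove that the length of every row and of every column has a genuine probability distribution, which increases with the two factors. The result holds for all pairs of diagrams, for every Jack parameter $\theta>0$, and for all $q,t\in(0,1)$. The distribution is computed by a Markov chain that erases either a row of one factor or a column of the other. We also show that the same statement for skew functions, in place of products, is equivalent to the nonnegativity of all the coefficients. We do not prove that full conjecture. As an application, the averaged spectral measure of the Nazarov--Sklyanin operator on a product of two Jack polynomials is a probability measure.
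\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

In 1934 Littlewood and Richardson stated their rule for expanding a product of two Schur functions. The coefficients count tableaux, and they are multiplicities of representations. Weighted by dimensions, they therefore give the law of a random Young diagram. Biane \cite{Bi} showed that for large diagrams this law is governed by free convolution.

Jack and Macdonald polynomials deform the Schur functions by one and two parameters. Their structure constants are not known to count anything. Stanley \cite[Conjecture 8.3]{St} conjectured in 1989 that, suitably normalized, the Jack structure constants are polynomials in $1/\theta$ with nonnegative integer coefficients. For probability one needs only that they are nonnegative at each $\theta>0$. The same is expected for Macdonald polynomials with $q,t\in(0,1)$, see \cite[Conjecture 2.1]{GM} and \cite[Section 1.2]{Mat}. This question limits the theory of Jack generating functions. Huang \cite{Hu} proved laws of large numbers and central limit theorems for every $\theta>0$, but applied them to Littlewood--Richardson coefficients only for $\theta\in\{1/2,1,2\}$, where a Gelfand pair supplies the probability measure.

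We prove that positivity holds one row at a time, with no restriction on the diagrams or on the parameters. Although the joint law of the rows is only known to be a signed measure, each row is a true random variable.

The proof imitates the count of positive eigenvalues of a matrix by successive Schur complements. To compute the mass of the diagrams that contain a given box, we erase the first row of one factor and remove a random horizontal strip from the other. This step is an exact identity, but its weights are nonnegative only on one side of an explicit linear inequality. There is also a transposed step, which erases a column and removes a vertical strip. The key observation is that the transposed step has nonnegative weights on the \emph{other} side of the same inequality. A positive step is thus always available, and we obtain a Markov chain. To pass from boxes to rows, we show that both steps preserve the inclusion order.

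The full conjecture remains open, and we say nothing about the joint law of two rows. Our weights are those of infinitely many variables, so we do not treat the $N$-variable measures of \cite{Hu} at finite $N$. Theorem \ref{t:equiv} identifies what is missing: the whole conjecture is equivalent to the skew analogue of our main theorem.

\subsection{Formulation}

We identify a partition $\la$ with its Young diagram, and write $\la'$ for the transpose and $\ell(\la)$ for the number of rows. Fix $\theta>0$ and $q>0$, and put $t=q^\theta$. A box $\Box=(i,j)$ has content
\[
\ct(i,j)=(j-1)-\theta(i-1),
\]
and, when $\Box\in\la$, arm $a=\la_i-j$ and leg $l=\la'_j-i$. Let $P_\la$ be the monic Macdonald symmetric function with parameters $(q,t)$ if $q\neq1$, and the monic Jack symmetric function with parameter $\theta$ if $q=1$. The Littlewood--Richardson coefficients are defined by
\[
P_\mu P_\nu=\sum_\la c^\la_{\mu\nu}P_\la .
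\]
We use the weights
\[
d_\la=\prod_{\Box\in\la}\frac{t^{\,i-1}}{1-q^{a}t^{l+1}}\quad(q\ne1),\qquad
d_\la=\prod_{\Box\in\la}\frac1{a+\theta l+\theta}\quad(q=1).
\]
These are the values of $P_\la$ under a specialization. For $q\neq1$ it is $p_r\mapsto(1-t^r)^{-1}$, which for $q<1$ is evaluation at $(1,t,t^2,\dots)$. For $q=1$ it is the Plancherel specialization $\pi$, given by $p_1\mapsto1/\theta$ and $p_r\mapsto0$ for $r\geq2$. Hence
\begin{equation}\label{e:M}
M_{\mu\nu}(\la)=c^\la_{\mu\nu}\,\frac{d_\la}{d_\mu d_\nu}
\end{equation}
is a signed measure of total mass one. It has the same sign as $c^\la_{\mu\nu}$, and it is continuous in $(q,\theta)\in(0,\infty)^2$. The range $q>1$ gives the same polynomials as $q<1$ with a second weight. We need it because transposition exchanges the two ranges.

For $q=\theta=1$, \eqref{e:M} is the law of a random component of an induced representation of the symmetric group. For $q=1$ and any $\theta$, it is the limit as $N\to\infty$ of the measure $c^\la_{\mu\nu}P_\la(1^N)/(P_\mu(1^N)P_\nu(1^N))$ in \cite[Section 5.2]{Hu}.

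Our basic quantity is the mass of the diagrams containing a given box,
\[
h_{k,m}(\mu,\nu)=\sum_{\la:\ \la_k\geq m}M_{\mu\nu}(\la),\qquad k,m\geq1 .
\]
We set $h_{0,m}=h_{k,0}=1$.

\subsection{Content generating functions}

Let $q\ne1$. We write
\[
\br{u}_\la=\prod_{\Box\in\la}\bigl(1-uq^{\ct(\Box)}\bigr),
\]
and denote by $f[a,b]$ the value of a symmetric function $f$ under $p_r\mapsto(a^r-b^r)/(1-t^r)$. Then $P_\la[a,b]=d_\la a^{|\la|}\br{b/a}_\la$. The \emph{content generating function} of $M_{\mu\nu}$ is
\begin{equation}\label{e:Z}
Z_{\mu\nu}(v,u)=\sum_\la M_{\mu\nu}(\la)\frac{\br v_\la}{\br u_\la}.
\end{equation}
It satisfies recursions that involve the \emph{branching kernels}
\begin{equation}\label{e:K}
K^\delta_y(\nu,\ka)=\frac{P_{\nu/\ka}[1,\delta]\,P_\ka[\delta,y]}{P_\nu[1,y]},\qquad \sum_\ka K^\delta_y(\nu,\ka)=1 .
\end{equation}
Two cases matter. For real $z$ we put
\[
\sH_z=K^{t}_{q^{z}},\qquad \sV_z=K^{1/q}_{q^{-z}} .
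\]
The kernel $\sH_z$ removes a horizontal strip, and $\sV_z$ removes a vertical strip. For $q=1$ they are defined as limits. When $z=N\theta$, $\sH_z$ is the usual branching from $N$ to $N-1$ variables, but we need all real $z$.

\subsection{Related results}

Nonnegativity of $c^\la_{\mu\nu}$ follows from the Pieri rules \cite{St,Mac} when one factor is a row or a column, and from representation theory for Jack polynomials with $\theta=1/2,1,2$. For Hall--Littlewood polynomials it follows from Schwer's gallery formula \cite{Sch}. Yip \cite{Yip} extended that formula to Macdonald polynomials, but her terms have both signs. Special families of shapes are treated in \cite{CJ,Naq,BG}, and recent structural work includes \cite{MM,Mi}. Matveev \cite{Mat} classified the Macdonald-positive specializations by an argument that avoids the conjecture. Positive specializations show that certain weighted sums of the $c^\la_{\mu\nu}$ are nonnegative, but those weights do not select a value of a row. To our knowledge, Theorem \ref{t:main} is the first positivity statement of this localized kind that holds for all shapes and all parameters.

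In a semiclassical limit the conjecture becomes the positivity of the $\beta$-addition of random matrices \cite{GM,BCG}. A further limit, at high temperature, gives a convolution of measures on the line \cite{BCG,MP}. Mergny \cite{Me} recently proved that this convolution preserves positivity. His theorem is the closest to ours in spirit. It concerns a limiting density in the continuous model, while ours concerns the coefficients themselves.

Our proof borrows several ideas. Proposition \ref{p:rec} is, after a complementation, Okounkov's branching rule for interpolation polynomials \cite{Ok98}, and far more general rules of this type are due to Rains \cite{Ra}. The kernel $\sV_z$ is a relative of the difference operators of Knop and Sahi \cite{KS}. The pairing of residues in Proposition \ref{p:mono} is the mechanism behind Nekrasov's equations \cite{BGG,GH}. Eliminating one root at a time goes back to the use of polar derivatives in the theorems of Grace and Walsh \cite{Wa}. What we add is the complementarity of the row and column steps, and its use together with monotonicity.

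\subsection{Organization of the paper}

Section \ref{s:main} states the results. Section \ref{s:ker} gives a product formula for the branching kernels and proves that they are monotone. The main results are proved in Section \ref{s:proof}, and Section \ref{s:app} contains two applications. Appendix \ref{s:basics} lists the published facts that we use.

\section{Main Results}\label{s:main}

\subsection{Positivity for one row}

\begin{theorem}\label{t:main}
Let $\theta>0$ and $q>0$, and let $\mu,\nu$ be arbitrary Young diagrams.
\begin{enumerate}
\item For all $k\geq1$ and $m\geq0$,
\[
\sum_{\la:\ \la_k=m}M_{\mu\nu}(\la)\geq0,\qquad \sum_{\la:\ \la'_k=m}M_{\mu\nu}(\la)\geq0 .
\]
Thus every row and every column has a probability distribution under $M_{\mu\nu}$.
\item If $\mu\subset\tilde\mu$ and $\nu\subset\tilde\nu$, then $h_{k,m}(\mu,\nu)\leq h_{k,m}(\tilde\mu,\tilde\nu)$ for all $k,m\geq1$.
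\item Let $k,m\geq1$. If $\tilde\mu/\mu$ is a vertical strip, then $h_{k,m+1}(\tilde\mu,\nu)\leq h_{k,m}(\mu,\nu)$. If it is a horizontal strip, then $h_{k+1,m}(\tilde\mu,\nu)\leq h_{k,m}(\mu,\nu)$.
\end{enumerate}
\end{theorem}

\subsection{Row and column elimination}

Let $\mu^\uparrow$ be $\mu$ with its first row erased, and let $\nu^\leftarrow$ be $\nu$ with its first column erased.

\begin{theorem}\label{t:elim}
Let $\theta>0$ and $q>0$, let $\mu,\nu$ be nonempty, and let $k,m\geq1$. Write $\ct=\ct(k,m)$.
\begin{enumerate}
\item If $\mu_1-\theta\ell(\nu)\geq\ct$, then $\sH_{\mu_1-\ct}(\nu,\cdot)$ is a probability measure and
\begin{equation}\label{e:row}
h_{k,m}(\mu,\nu)=\sum_\ka\sH_{\mu_1-\ct}(\nu,\ka)\,h_{k-1,m}(\mu^\uparrow,\ka).
\end{equation}
\item If $\mu_1-\theta\ell(\nu)\leq\ct$, then $\sV_{\ct+\theta\ell(\nu)}(\mu,\cdot)$ is a probability measure and
\begin{equation}\label{e:col}
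h_{k,m}(\mu,\nu)=\sum_\ka\sV_{\ct+\theta\ell(\nu)}(\mu,\ka)\,h_{k,m-1}(\ka,\nu^\leftarrow).
\end{equation}
\end{enumerate}
\end{theorem}

One of the two cases always applies. They define a Markov chain on quadruples $(\mu,\nu,k,m)$, which stops when $k=0$, when $m=0$, or when one diagram is empty. Call the run a success if $km=0$ or if the remaining diagram contains the box $(k,m)$. Then $h_{k,m}(\mu,\nu)$ is the probability of success.

\begin{remark}\rm
Take $q=1$, $\mu=\nu=(2,1)$ and $(k,m)=(1,4)$. The second case applies. It replaces $\mu$ by $(2,1)$ or by $(2)$ with probabilities
\[
\frac{(1+2\theta)(2+3\theta)}{3(1+\theta)(3+2\theta)}\quad\text{and}\quad\frac{(1+2\theta)^2}{3(1+\theta)^2(3+2\theta)},
\]
and the other two outcomes lead to failure. The Pieri rule for $\nu^\leftarrow=(1)$ now gives
\[
h_{1,4}=\frac{\theta(1+2\theta)^2(3\theta^2+10\theta+6)}{6(1+\theta)^3(2+\theta)(3+2\theta)},
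\]
which agrees with $M_{\mu\nu}(4,2)+M_{\mu\nu}(4,1,1)$.
\end{remark}

\subsection{Necessary and sufficient conditions for full positivity}

Let $Q_\la=b_\la P_\la$ be the basis dual to $P_\la$, so that $Q_{\la/\mu}=\sum_\nu c^\la_{\mu\nu}Q_\nu$. Theorem \ref{t:main} sorts the specialized expansion of a product by the length of one row. The next theorem does the same for a skew function.

\begin{theorem}\label{t:equiv}
Fix $\theta>0$ and $0<q\leq1$. The following are equivalent.
\begin{enumerate}
\item $c^\la_{\mu\nu}\geq0$ for all $\la,\mu,\nu$.
\item $\sum_{\nu:\ \nu_k=m}c^\la_{\mu\nu}\,b_\nu d_\nu\geq0$ for all $\la,\mu$ and all $k,m\geq1$.
\item $c^\la_{\mu\nu}\geq0$ for all $\la,\mu$ and all rectangles $\nu$.
\end{enumerate}
\end{theorem}

\section{Branching Kernels}\label{s:ker}

\subsection{Transposition}

A star refers to the parameters $(q^*,t^*)=(1/t,1/q)$, for which $\theta^*=1/\theta$.

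\begin{lemma}\label{l:tr}
For $q\neq1$ we have $M^*_{\mu'\nu'}(\la')=M_{\mu\nu}(\la)$ and $K^{*\delta}_y(\nu',\ka')=K^\delta_y(\nu,\ka)$. Consequently, for all $q>0$,
\[
h^*_{m,k}(\mu',\nu')=h_{k,m}(\mu,\nu),\qquad \sV^*_{z/\theta}(\nu',\ka')=\sH_z(\nu,\ka).
\]
\end{lemma}

\begin{proof}
The map $p_r\mapsto\frac{1-q^{-r}}{1-t^r}p_r$ preserves products and coproducts. By (A2) it sends $P_\la$ to a nonzero multiple of $P^*_{\la'}$, and it pulls the specialization $[a,b]^*$ back to $[a,b]$. Neither \eqref{e:M} nor \eqref{e:K} changes when the basis is rescaled. This proves the first two identities. The last one follows from $1/q^*=t$ and $(q^*)^{-z/\theta}=q^z$. The case $q=1$ follows by passing to the limit.
\end{proof}

\subsection{A product formula}

Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $e\in\{0,1\}^n$ write $t^ex=(t^{e_1}x_1,\dots,t^{e_n}x_n)$.

\begin{proposition}\label{p:prod}
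Let $q\ne1$ and $n\geq\max(\ell(\mu),1)$. Put
\[
x_i=q^{-\mu_i}t^{i-n},\quad Y=q^{-z}t^{1-n},\quad f_0(x)=Y-x,\quad f_1(x)=t^{1-n}(x-1).
\]
Then $\sV_z(\mu,\cdot)$ is supported on the diagrams $\mu-e$ with $e\in\{0,1\}^n$, and
\begin{equation}\label{e:prod}
\sV_z(\mu,\mu-e)=\frac{\Delta(t^ex)}{\Delta(x)}\prod_{i=1}^n\frac{f_{e_i}(x_i)}{Y-t^{i-n}} .
\end{equation}
The right side vanishes when $\mu-e$ is not a diagram. For every $q>0$ and $z>0$, the kernel $\sV_z(\mu,\cdot)$ is a probability measure if $z\geq\mu_1$, and $\sH_z(\nu,\cdot)$ is a probability measure if $z\geq\theta\ell(\nu)$.
\end{proposition}

For $q=1$ the formula becomes, with $x_i=\mu_i+\theta(n-i)$,
\[
\sV_z(\mu,\mu-e)=\frac{\Delta(x-\theta e)}{\Delta(x)}\prod_{i=1}^n\frac{x_i^{e_i}\,(z+\theta(n-1)-x_i)^{1-e_i}}{z+\theta(i-1)} .
\]

\begin{proof}
Formula \eqref{e:prod} is an identity of rational functions, so we may prove it for $q,t\in(0,1)$. Put $y=q^{-z}$ and $\xi_i=1/x_i$. The Cauchy identity gives $\sum_\eta P_\eta(w)Q_\eta[1,1/q]=\prod_i(1-w_i/q)$. Hence, with $r=|\mu|-|\ka|$,
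\[
P_{\mu/\ka}[1,1/q]=(-q)^{-r}\,\frac{b_\ka}{b_\mu}\,c^\mu_{\ka,1^r}.
\]
This vanishes unless $\ka=\mu-e$ for some $e\in\{0,1\}^n$. In $n$ variables, (A3) gives
\[
c^\mu_{\ka,1^r}\|P_\mu\|^2=c^{\ka+1^n}_{\mu,1^{n-r}}\|P_\ka\|^2,
\]
and the Pieri rule (A4) gives
\[
c^{\ka+1^n}_{\mu,1^{n-r}}=\frac{P_\mu[1,t^n]}{P_\ka[1,t^n]}\,\frac{\Delta(t^{-e}\xi)}{\Delta(\xi)} .
\]
We insert the norm formula \eqref{e:norm}. Since $\br{qt^{n-1}}_\mu/\br{qt^{n-1}}_\ka=\prod_i(1-\xi_i)^{e_i}$, we get
\[
P_{\mu/\ka}[1,1/q]\,\frac{d_\ka}{d_\mu}=(-q)^{-r}\,\frac{\Delta(t^{-e}\xi)}{\Delta(\xi)}\prod_{i=1}^n(1-\xi_i)^{e_i}.
\]
Telescoping along each row gives
\[
\frac{P_\ka[1/q,y]\,d_\mu}{P_\mu[1,y]\,d_\ka}=q^{-|\ka|}\frac{\br{qy}_\ka}{\br y_\mu}=q^{-|\ka|}\prod_{i=1}^n\frac{(1-Y\xi_i)^{1-e_i}}{1-yt^{1-i}} .
\]
Multiply the last two displays, and use $q^{-\mu_i}=t^{n-i}x_i$ and $\Delta(t^{-e}\xi)/\Delta(\xi)=t^{(1-n)r}\Delta(t^ex)/\Delta(x)$. The result is \eqref{e:prod}.

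If $\mu-e$ is not a diagram, then either $\mu_i=\mu_{i+1}$, $e_i=1$, $e_{i+1}=0$ for some $i$, or $\mu_n=0$, $e_n=1$. In the first case $\Delta(t^ex)=0$, and in the second $f_1(x_n)=0$.

Now let $q\neq1$ be arbitrary and let $\sigma$ be the sign of $1-q$. If $z\geq\mu_1$, then
\begin{equation}\label{e:order}
\sigma Y\geq\sigma x_1>\sigma tx_1\geq\sigma x_2>\sigma tx_2\geq\dots\geq\sigma x_n\geq\sigma .
\end{equation}
So every ratio $(t^{e_i}x_i-t^{e_j}x_j)/(x_i-x_j)$ is nonnegative, and $\sigma f_{e_i}(x_i)\geq0$. Also $\sigma(Y-t^{i-n})>0$, because $z>0$. Thus $\sV_z(\mu,\cdot)\geq0$, and its total mass is one by \eqref{e:K}. The case $q=1$ is a limit, and the claim for $\sH_z$ follows from Lemma \ref{l:tr}.
\end{proof}

\subsection{Monotonicity}

We call a function on diagrams increasing if it is nondecreasing under inclusion.

\begin{proposition}\label{p:mono}
Let $\tilde\mu$ be obtained from $\mu$ by adding one box, and let $z\geq\tilde\mu_1$. For every increasing function $\phi$,
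\[
\sum_\ka\sV_z(\mu,\ka)\phi(\ka)\leq\sum_\ka\sV_z(\tilde\mu,\ka)\phi(\ka).
\]
\end{proposition}

\begin{proof}
By continuity we may assume $q\neq1$. Let the new box lie in row $s$, and take $n\geq\ell(\tilde\mu)$. In the notation of Proposition \ref{p:prod}, passing from $\mu$ to $\tilde\mu$ replaces $x_s$ by $x_s/q$ and changes nothing else. Extend $\phi$ to an increasing function on $\mathbb Z^n$ by composing with the map $\ka\mapsto(\max(0,\min_{j\leq i}\ka_j))_i$.

Let $A=\{1,\dots,n\}\setminus\{s\}$. For $e\in\{0,1\}^A$, let $\hat\phi(e)$ be the value of $\phi$ at the vector with entry $\mu_s$ in row $s$ and entries $\mu_j-e_j$ in the other rows. Row $s$ of $\ka$ is at most $\mu_s$ under $\sV_z(\mu,\cdot)$, and at least $\mu_s$ under $\sV_z(\tilde\mu,\cdot)$. It therefore suffices to compare the two averages of $\hat\phi$.

For $B\subset A$ put
\[
W_B(e)=\prod_{i=1}^n\frac1{Y-t^{i-n}}\prod_{\substack{i<j\\ i,j\in B}}\frac{t^{e_i}x_i-t^{e_j}x_j}{x_i-x_j}\prod_{i\in B}f_{e_i}(x_i).
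\]
Write $w$ in place of $x_s$ and sum \eqref{e:prod} over $e_s$. The weight of $e\in\{0,1\}^A$ is then $W_A(e)R_e(w)$, where
\[
R_e(w)=f_0(w)\prod_{j\in A}\frac{w-t^{e_j}x_j}{w-x_j}+f_1(w)\prod_{j\in A}\frac{tw-t^{e_j}x_j}{w-x_j}.
\]
We must show that
\[
\Phi(w)=\sum_eW_A(e)R_e(w)\hat\phi(e)
\]
satisfies $\Phi(x_s)\leq\Phi(x_s/q)$. The two terms of $R_e$ grow like $-w$ and $w$, so $R_e$ is bounded at infinity. Therefore $\Phi(w)=C+\sum_{j\in A}\rho_j/(w-x_j)$ for constants $C$ and $\rho_j$.

Fix $j\in A$, put $B=A\setminus\{j\}$, and fix $(e_i)_{i\in B}$. Let $e^0$ and $e^1$ be the extensions with $e_j=0$ and $e_j=1$, and set
\[
g_0=f_0(x_j)\prod_{i\in B}\frac{x_j-t^{e_i}x_i}{x_j-x_i},\qquad
g_1=f_1(x_j)\prod_{i\in B}\frac{tx_j-t^{e_i}x_i}{x_j-x_i}.
\]
Then $W_A(e^0)=W_B\,g_0$ and $W_A(e^1)=W_B\,g_1$. At $w=x_j$, only the first term of $R_{e^1}$ has a pole, with residue $(1-t)x_jg_0$. Only the second term of $R_{e^0}$ has a pole, with residue $(t-1)x_jg_1$. Hence
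\[
\rho_j=(1-t)x_j\sum_{(e_i)_{i\in B}}W_B\,g_0g_1\,\bigl(\hat\phi(e^1)-\hat\phi(e^0)\bigr).
\]
By \eqref{e:order} we have $g_0g_1\geq0$. We also have $W_B\geq0$, since it contains $n+(n-2)$ factors of sign $\sigma$ and its other factors are nonnegative. As $\hat\phi(e^1)\leq\hat\phi(e^0)$ and $1-t$ has sign $\sigma$, we conclude that $\sigma\rho_j\leq0$. So $\sigma\Phi'(w)\geq0$ away from the poles.

By \eqref{e:order} for $\mu$ and for $\tilde\mu$, no $x_j$ with $j\in A$ lies in the closed interval between $x_s$ and $x_s/q$. Finally, $x_s/q-x_s$ has sign $\sigma$. Thus $\Phi(x_s)\leq\Phi(x_s/q)$.
\end{proof}

\section{Proof of Main Results}\label{s:proof}

\subsection{A recursion for the content generating function}

\begin{proposition}\label{p:rec}
For $q\neq1$, as rational functions of $u$ and $v$,
\begin{equation}\label{e:rec}
Z_{\mu\nu}(v,u)=\frac{\br v_{(\mu_1)}}{\br u_{(\mu_1)}}\sum_\ka K^t_{uq^{\mu_1}}(\nu,\ka)\,Z_{\mu^\uparrow\ka}(v/t,u/t).
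\end{equation}
\end{proposition}

\begin{proof}
Both sides are rational in $q$ and $t$, so we may assume that $q<1$ and that $\theta$ is irrational. They are polynomial in $v$ and rational in $u$. It is therefore enough to prove \eqref{e:rec} at
\[
v=t^N,\qquad u=q^{n+1}t^{N-1}
\]
for all large $N$ and all $n\geq0$. Fix $n$ and an integer $L\geq\max(\nu_1,1)$. In this proof $\mu$ ranges over diagrams with at most $N$ rows, and $\nu$ over diagrams in the rectangle $L^N$. Put
\[
\nu^c=(L-\nu_N,\dots,L-\nu_1),\qquad\Lambda=\mu+(n+L)^N .
\]

\emph{Step 1: $Z_{\mu\nu}$ is a value of an interpolation polynomial.} For $\eta$ with at most $N$ rows, (A3) gives
\[
c^\Lambda_{\nu^c\eta}\|P_\mu\|^2=(P_{\nu^c}P_\eta,P_\Lambda)_N=\bigl(P_\eta,(x_1\cdots x_N)^nP_\mu P_\nu\bigr)_N .
\]
This equals $c^\la_{\mu\nu}\|P_\eta\|^2$ if $\eta=\la+n^N$ for a diagram $\la$, and it vanishes otherwise. For such $\eta$, \eqref{e:norm} gives
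\[
\|P_\eta\|^2Q_\eta[1,0]=\frac{P_\eta[1,t^N]}{\br{qt^{N-1}}_\eta}=C\,d_\la\frac{\br v_\la}{\br u_\la},
\]
where $C\neq0$ depends only on $N$ and $n$. Since $\br v_\la=0$ when $\ell(\la)>N$, summing over $\eta$ yields
\[
\|P_\mu\|^2\,Q_{\Lambda/\nu^c}[1,0]=C\,d_\mu d_\nu\,Z_{\mu\nu}(v,u).
\]
By \eqref{e:binom} there are factors $A(\mu)$ and $B(\nu)$ such that
\begin{equation}\label{e:AB}
Z_{\mu\nu}(v,u)=A(\mu)B(\nu)S_N(\mu,\nu),
\end{equation}
where we normalize the interpolation polynomial as
\[
S_N(\mu,\nu)=\frac{t^{L\binom N2}\,P^*_{\nu^c}(q^{\Lambda_1},\dots,q^{\Lambda_N})}{d_\nu\prod_{\Box\in\nu^c}(-q^{\ct(\Box)})\prod_{i=1}^N\br{uq^{\mu_i}t^{1-i}}_{(L)}} .
\]

\emph{Step 2: branching.} Apply \eqref{e:branch} to $P^*_{\nu^c}$ with $x_1=q^{\Lambda_1}$. The sum runs over the diagrams $\ka^c$, where $\nu/\ka$ is a horizontal strip, $\ell(\ka)\leq N-1$, and the complement is taken in $L^{N-1}$. The complementation formula in (A3), with the ordinary branching rule, shows that $P_{\nu^c/\ka^c}[1,t]=P_{\nu/\ka}[1,t]$.

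Put $y=uq^{\mu_1}$. For $\Box=(N+1-i,L+1-j)$ we have $x_1q^{-\ct(\Box)}=yq^{\ct(i,j)}$. Therefore
\[
\prod_{\Box\in\nu^c}(1-x_1q^{-\ct(\Box)})=\frac{\br y_{L^N}}{\br y_\nu},\qquad
\prod_{\Box\in\ka^c}(1-x_1q^{-\ct(\Box)})=\frac{\br{y/t}_{L^{N-1}}}{\br{y/t}_\ka}.
\]
We also have $\br y_{L^N}=\br y_{(L)}\br{y/t}_{L^{N-1}}$ and $|\ka^c|=L(N-1)-|\ka|$. Lowering $N$ by one at fixed $n$ replaces $(v,u)$ by $(v/t,u/t)$. Substituting, we find
\begin{equation}\label{e:S}
\begin{split}
S_N(\mu,\nu)&=\sum_\ka P_{\nu/\ka}[1,t]\,\frac{t^{|\ka|}d_\ka\br{y/t}_\ka}{d_\nu\br y_\nu}\,S_{N-1}(\mu^\uparrow,\ka)\\
&=\sum_\ka K^t_y(\nu,\ka)\,S_{N-1}(\mu^\uparrow,\ka),
\end{split}
\end{equation}
with $S_0=1$ and the sums restricted to $\ell(\ka)\leq N-1$.

\emph{Step 3: normalization.} Induction on $N$ in \eqref{e:S} gives $S_N(\mu,\emptyset)=1$. It also gives
\[
S_N(\emptyset,\nu)=\sum_\ka\frac{P_{\nu/\ka}[1,t]\,P_\ka[t,t^N]}{P_\nu[1,u]}=\frac{P_\nu[1,t^N]}{P_\nu[1,u]}=Z_{\emptyset\nu}(v,u)\neq0 .
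\]
Taking first $\nu=\emptyset$ and then $\mu=\emptyset$ in \eqref{e:AB}, we get $A(\mu)B(\emptyset)=\br v_\mu/\br u_\mu$ and $A(\emptyset)B(\nu)=1$. Hence
\[
Z_{\mu\nu}(v,u)=\frac{\br v_\mu}{\br u_\mu}\,S_N(\mu,\nu).
\]
For $N>\ell(\nu)$ the restriction on $\ka$ in \eqref{e:S} is void. Since $\br v_\mu=\br v_{(\mu_1)}\br{v/t}_{\mu^\uparrow}$, and likewise for $u$, \eqref{e:S} becomes \eqref{e:rec}.
\end{proof}

\subsection{Row and column elimination}

\begin{proof}[Proof of Theorem \ref{t:elim}]
The kernels are probability measures by Proposition \ref{p:prod}. We prove \eqref{e:row} under the weaker, open condition
\begin{equation}\label{e:open}
\mu_1-\ct(k,m)>\theta(\ell(\nu)-1).
\end{equation}
Under \eqref{e:open} both sides of \eqref{e:row} are continuous in $(q,\theta)$, by \eqref{e:prod} and Lemma \ref{l:tr}. So we may assume that $q\neq1$ and that $\theta$ is irrational. Distinct boxes then have distinct contents. By \eqref{e:Z},
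\[
G_{\mu\nu}(u):=\partial_vZ_{\mu\nu}(v,u)\big|_{v=u}=\sum_{i,j\geq1}\frac{h_{i,j}(\mu,\nu)}{u-q^{-\ct(i,j)}} .
\]
Differentiate \eqref{e:rec} in $v$ at $v=u$. The kernel does not depend on $v$, its total mass is one, and $Z(u,u)=1$. Thus
\[
G_{\mu\nu}(u)=\sum_{j=1}^{\mu_1}\frac1{u-q^{-\ct(1,j)}}+\sum_\ka K^t_{uq^{\mu_1}}(\nu,\ka)\sum_{i,j\geq1}\frac{h_{i,j}(\mu^\uparrow,\ka)}{u-q^{-\ct(i+1,j)}} .
\]
We take residues at $u=q^{-\ct(k,m)}$. The kernel is regular there, because \eqref{e:open} gives $\mu_1-\ct(k,m)+\ct(\Box)>0$ for all $\Box\in\nu$. For $k\geq2$ we obtain \eqref{e:row}. For $k=1$ we obtain $h_{1,m}=\one\{m\leq\mu_1\}$. This equals one by \eqref{e:open}, so \eqref{e:row} holds by the convention $h_{0,m}=1$.

For the second case, apply the first case with starred parameters to the pair $(\nu',\mu')$ and the box $(m,k)$, whose starred content is $-\ct/\theta$. Its hypothesis reads $\ell(\nu)-\mu_1/\theta\geq-\ct/\theta$, which is the hypothesis of the second case. By Lemma \ref{l:tr} and the symmetry of $h$ in its two arguments, its conclusion is \eqref{e:col}.
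\end{proof}

\subsection{Positivity for one row}

\begin{proof}[Proof of Theorem \ref{t:main}]
If one diagram is empty, then $h_{k,m}$ is the indicator that the other contains $(k,m)$. Otherwise Theorem \ref{t:elim} writes $h_{k,m}$ as an average of values of $h$ with smaller $k+m$. By induction,
\begin{equation}\label{e:01}
0\leq h_{k,m}(\mu,\nu)\leq1 .
\end{equation}

\emph{Part 2.} By symmetry it suffices to show that $h_{k,m}(\mu,\nu)\leq h_{k,m}(\tilde\mu,\nu)$ when $\tilde\mu$ is $\mu$ with one box added. We use induction on $k+m$, for all values of $(q,\theta)$ at once. The cases $km=0$ and $\nu=\emptyset$ are clear.

Suppose $\mu=\emptyset$. If $(k,m)\in\nu$, both sides equal one, because $M_{\tilde\mu\nu}$ is supported on diagrams containing $\nu$. Otherwise the left side is zero, and we use \eqref{e:01}.

Now let $\mu$ and $\nu$ be nonempty. The added box is not $(1,1)$, so it lies outside the first row or outside the first column. By Lemma \ref{l:tr} we may assume that it lies outside the first row. Then $\tilde\mu_1=\mu_1$, and the same case of Theorem \ref{t:elim} applies to $(\mu,\nu)$ and to $(\tilde\mu,\nu)$, with the same kernel.

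In the first case, $\mu^\uparrow\subset\tilde\mu^\uparrow$, and we apply the induction hypothesis to each term of \eqref{e:row}. In the second case, $\ka\mapsto h_{k,m-1}(\ka,\nu^\leftarrow)$ is increasing by the induction hypothesis. We apply Proposition \ref{p:mono} to \eqref{e:col}, with $z=\ct+\theta\ell(\nu)\geq\tilde\mu_1$.

\emph{Part 3.} Let $\tilde\mu/\mu$ be a vertical strip, possibly empty. The claim is clear for $\nu=\emptyset$, so let $\nu$ be nonempty. Let $\mu^+$ be obtained by attaching a column of length $L$ to the left of $\mu$. For large $L$ we have $\tilde\mu\subset\mu^+$ and $z:=\ct(k,m+1)+\theta L\geq\nu_1$. The second case of Theorem \ref{t:elim} then applies to the pair $(\nu,\mu^+)$ and erases the new column. Using Part 2 twice,
\[
h_{k,m+1}(\tilde\mu,\nu)\leq h_{k,m+1}(\mu^+,\nu)=\sum_{\ka\subset\nu}\sV_z(\nu,\ka)\,h_{k,m}(\mu,\ka)\leq h_{k,m}(\mu,\nu).
\]
The claim for horizontal strips follows by transposition.

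\emph{Part 1.} The first sum equals $h_{k,m}(\mu,\nu)-h_{k,m+1}(\mu,\nu)$. This is nonnegative by \eqref{e:01} when $m=0$, and by Part 3 with $\tilde\mu=\mu$ when $m\geq1$. The second sum is the transpose of the first.
\end{proof}

\subsection{Necessary and sufficient conditions for full positivity}

\begin{proof}[Proof of Theorem \ref{t:equiv}]
Statement 1 implies statement 2, because $b_\nu d_\nu>0$. Statement 2 implies statement 3, because the rectangle $m^k$ is the only diagram with $km$ boxes and $\nu_k=m$.

Assume statement 3, and let $\mu\subset\la$ and $|\nu|=|\la|-|\mu|$. Choose a rectangle $R=m^k$ containing $\nu$, and let $\ka$ be the complement of $\nu$ in $R$. For $L\geq\la_1$ put
\[
\la^{(L)}=(L+\ka_1,\dots,L+\ka_k,\la_1,\la_2,\dots),\qquad\mu^{(L)}=(L^k,\mu_1,\mu_2,\dots).
\]
The skew diagram $\la^{(L)}/\mu^{(L)}$ consists of copies of $\ka$ and $\la/\mu$ in disjoint rows and columns. A tableau of this shape is therefore a pair of tableaux. By (A6), its weight is the product of their weights and of boundedly many further factors $b(\Box)^{\pm1}$. These come from boxes in the first $k$ rows that lie above the copy of $\la/\mu$. Their arms are at least $L-\la_1$, so the further factors tend to one. Hence
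\[
\lim_{L\to\infty}Q_{\la^{(L)}/\mu^{(L)}}=Q_\ka\,Q_{\la/\mu}.
\]
We compare the coefficients of $Q_R$. On the left we get a limit of the numbers $c^{\la^{(L)}}_{\mu^{(L)}R}\geq0$. On the right we get $\sum_\eta c^\la_{\mu\eta}\,c^R_{\ka\eta}\,b_\ka b_\eta/b_R$. By (A3) in $k$ variables, $c^R_{\ka\eta}=\one\{\eta=\nu\}\|P_\nu\|^2$. So the coefficient on the right is a positive multiple of $c^\la_{\mu\nu}$, and statement 1 follows.
\end{proof}

\section{Applications}\label{s:app}

\subsection{A random diagram with the correct rows}

The one-row distributions can be realized together by a single random diagram, whose size may be random.

\begin{corollary}
Let $U$ be uniform on $(0,1)$, and put
\[
\Lambda_{\mu\nu}=\{(k,m):k,m\geq1,\ h_{k,m}(\mu,\nu)>U\}.
\]
Then $\Lambda_{\mu\nu}$ is a Young diagram. Each of its rows and columns has the same distribution as under $M_{\mu\nu}$. For every function $f$ on boxes,
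\[
\sum_\la M_{\mu\nu}(\la)\sum_{\Box\in\la}f(\Box)=\mathbb E\sum_{\Box\in\Lambda_{\mu\nu}}f(\Box).
\]
Moreover, $\Lambda_{\mu\nu}$ increases with $\mu$ and $\nu$. If $\tilde\mu/\mu$ is a horizontal or a vertical strip, then so is $\Lambda_{\tilde\mu\nu}/\Lambda_{\mu\nu}$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $h_{k,m}$ is nonincreasing in $k$ and in $m$, and it vanishes for $km>|\mu|+|\nu|$. So $\Lambda_{\mu\nu}$ is a diagram. By \eqref{e:01} it contains $(k,m)$ with probability $h_{k,m}$, which gives the two distributional claims. The last two claims restate Parts 2 and 3 of Theorem \ref{t:main}.
\end{proof}

In particular, the average of the profiles of the diagrams under the signed measure $M_{\mu\nu}$ is an average of profiles under a probability measure.

\subsection{The Nazarov--Sklyanin operators}

Let $q=1$. The method of \cite{Hu} rests on the generating series $I(u)$ of the Nazarov--Sklyanin operators \cite{NS}. In the normalization of \cite[Section 3]{Hu}, its eigenvalue on $P_\la$ is
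\[
\frac1{u+\ell(\la)}\prod_{i=1}^{\ell(\la)}\frac{u+i-\la_i/\theta}{u+i-1-\la_i/\theta}=\sum_\Box\frac{M_{\la,(1)}(\la+\Box)}{u-\ct(\Box)/\theta}.
\]
Here $\Box$ runs over the boxes that can be added to $\la$. The equality is Kerov's formula for the transition measure \cite{Ke}, whose weights $M_{\la,(1)}(\la+\Box)$ are positive.

\begin{corollary}
For every $\theta>0$ and all $\mu,\nu$, the function
\[
u\mapsto\frac{\bigl(I(u)(P_\mu P_\nu)\bigr)(\pi)}{P_\mu(\pi)P_\nu(\pi)}
\]
is the Stieltjes transform of a probability measure.
\end{corollary}

\begin{proof}
The function equals $\sum_{k,m}w_{k,m}/(u-\ct(k,m)/\theta)$, where the weights
\[
w_{k,m}=\sum_{\la,\eta}M_{\mu\nu}(\la)M_{\la,(1)}(\eta)\bigl(\one\{(k,m)\in\eta\}-\one\{(k,m)\in\la\}\bigr)
\]
sum to one. Since $(P_\mu P_\nu)P_{(1)}=(P_\mu P_{(1)})P_\nu$, we have
\[
w_{k,m}=\sum_{\tilde\mu}M_{\mu,(1)}(\tilde\mu)\bigl(h_{k,m}(\tilde\mu,\nu)-h_{k,m}(\mu,\nu)\bigr).
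\]
This is nonnegative by Part 2 of Theorem \ref{t:main}.
\end{proof}

\appendix
\section{Basics of Macdonald Symmetric Functions}\label{s:basics}

Facts (A1)--(A4) and (A6) are in \cite[Chapter VI]{Mac}, where Section 10 treats the Jack limit. The coefficients of $P_\la$ are rational in $q$ and $t$, with denominators that are products of factors $1-q^it^j$ with $i,j\geq0$.

\textbf{(A1) Specializations and skew functions} (Sections 4, 6 and 7). We have $P_\la[a,b]=d_\la a^{|\la|}\br{b/a}_\la$. The specialization $[1,t^N]$ is evaluation at $(1,t,\dots,t^{N-1})$. The Cauchy identity is
\[
\sum_\la P_\la(x)Q_\la(y)=\exp\sum_{r\geq1}\frac{1-t^r}{1-q^r}\,\frac{p_r(x)p_r(y)}r .
\]
The skew functions satisfy $P_\la(x,y)=\sum_\ka P_{\la/\ka}(x)P_\ka(y)$ and $P_{\la/\ka}=(b_\ka/b_\la)Q_{\la/\ka}$. In particular, $P_\la[a,c]=\sum_\ka P_{\la/\ka}[a,b]P_\ka[b,c]$. The coefficient $c^\la_{\mu\nu}$ vanishes unless $\la$ contains both $\mu$ and $\nu$.

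\textbf{(A2) Duality} (Sections 4 and 5). The automorphism $p_r\mapsto(-1)^{r-1}\frac{1-q^r}{1-t^r}p_r$ sends $P_\la(q,t)$ to $Q_{\la'}(t,q)$. Moreover, $P_\la(q,t)=P_\la(1/q,1/t)$.

\textbf{(A3) The scalar product in $N$ variables} (Section 9). For $q\leq1$, the polynomials $P_\la(x_1,\dots,x_N)$ with $\ell(\la)\leq N$ are orthogonal with respect to a probability measure on the torus $|x_i|=1$. We denote the scalar product by $(\cdot,\cdot)_N$. The adjoint of multiplication by a real polynomial $f(x)$ is multiplication by $f(1/x)$. For $q<1$,
\begin{equation}\label{e:norm}
b_\la\|P_\la\|^2=\frac{\br{t^N}_\la}{\br{qt^{N-1}}_\la}.
\end{equation}
We have $P_{\la+1^N}=x_1\cdots x_NP_\la$. If $\nu^c$ is the complement of $\nu$ in $L^N$, then $P_{\nu^c}(x)=(x_1\cdots x_N)^LP_\nu(1/x)$.

\textbf{(A4) The Pieri rule} (Section 6). In $n$ variables, with $\xi_i=q^{\mu_i}t^{n-i}$,
\[
P_{1^r}\frac{P_\mu}{P_\mu[1,t^n]}=\sum_{e}\frac{\Delta(t^e\xi)}{\Delta(\xi)}\,\frac{P_{\mu+e}}{P_{\mu+e}[1,t^n]},
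\]
where the sum is over $e\in\{0,1\}^n$ with $r$ ones such that $\mu+e$ is a diagram.

\textbf{(A5) Interpolation polynomials.} Okounkov's combinatorial formula \cite{Ok98} for the interpolation polynomials $P^*_\ka$ is equivalent to $P^*_\emptyset=1$ and
\begin{equation}\label{e:branch}
P^*_\ka(x_1,\dots,x_N)=\sum_{\eta}P_{\ka/\eta}[1,t]\,t^{-|\eta|}\prod_{\Box\in\ka/\eta}\bigl(x_1-q^{\ct(\Box)}\bigr)\,P^*_\eta(x_2,\dots,x_N).
\end{equation}
The sum is over $\eta$ with at most $N-1$ rows such that $\ka/\eta$ is a horizontal strip. The star here is the customary notation, and is unrelated to that of Lemma \ref{l:tr}. The generalized binomial coefficients have two equivalent descriptions \cite{Ok97,La}. For $\Lambda$ and $\ka$ with at most $N$ rows,
\begin{equation}\label{e:binom}
\frac{Q_{\Lambda/\ka}[1,0]\,Q_\ka[1,0]}{Q_\Lambda[1,0]}=\frac{P^*_\ka(q^{\Lambda_1},\dots,q^{\Lambda_N})}{P^*_\ka(q^{\ka_1},\dots,q^{\ka_N})}.
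\end{equation}

\textbf{(A6) Tableaux} (Sections 6 and 7). For $\Box\in\la$ put
\[
b_\la(\Box)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}\quad(q\neq1),\qquad b_\la(\Box)=\frac{a+\theta l+\theta}{a+\theta l+1}\quad(q=1),
\]
and put $b_\la(\Box)=1$ for $\Box\notin\la$. Then $b_\la=\prod_\Box b_\la(\Box)$, and $Q_{\la/\mu}(x)=\sum_T\varphi_Tx^T$, summed over semistandard tableaux of shape $\la/\mu$. The weight $\varphi_T$ is a product over the horizontal strips $\alpha/\beta$ of $T$. Each strip contributes $\prod b_\alpha(\Box)/b_\beta(\Box)$, taken over the boxes in the columns that meet it.

\end{document}
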